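\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\tF}{\mathtt F}
\newcommand{\tT}{\mathtt T}
\newcommand{\tQ}{\mathtt Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{res}

\title{\bf The deformed generalized Kontsevich model:\\ explicit potential, normalization and Borel sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov identified the generating function of cubic Hodge integrals with the Calabi--Yau condition, up to a shift of variables and an unknown factor, with the simplest deformed generalized Kontsevich model. We make this description exact and convergent. For every deformed model we find the potential that gives the tau-function at finite matrix size, and we prove that the tau-function in Miwa variables is Borel summable. We compute the normalization constant for all deformations of monomial potentials, and in genus at least two in general. This disproves the conjecture that the constant equals one. For real Hodge parameters the Borel sum is a convergent Hermitian matrix integral with a positive elementary integrand.
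\end{abstract}

\noindent{\small\bf MSC 2020: 37K10, 14N35, 81T32, 40G10.}

\tableofcontents

\section{Introduction}

Kontsevich's matrix integral \cite{K} has an explicit potential, converges, and represents the Kontsevich--Witten tau-function for every size of the matrix. Alexandrov \cite{A2} found an analogue for cubic Hodge integrals satisfying the Calabi--Yau condition. It is the first member of a family of deformed generalized Kontsevich models (GKMs), whose higher members have since been related to a deformation of $r$-spin theory \cite{GJYZ}. In this description the potential at finite size contains an unknown series, the tau-function is identified only up to an unknown constant, and the integrals are formal. The purpose of this paper is to supply the series, the constant and the convergent integrals.

\subsection{Deformed generalized Kontsevich model}

Fix $n\ge1$ and put
\[
P=z^n+b_{n-1}z^{n-1}+\dots+b_1z,\qquad D=\prod_{k=1}^{n+1}(1-w_kz),\qquad x(z)=V'(z)=\int_0^z\frac{P(\eta)}{D(\eta)}\,d\eta .
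\]
The {\em deformed potential} is $U=x'/\hbar$, and $U_0=P/\hbar$ is its value at ${\bf w}=0$. In \cite{A2} a KP tau-function $\tau_U({\bf t})$ is attached to $U$. It is a formal series in ${\bf w}$, normalized by $\tau_U({\bf 0})=1$. By \cite[Section 4.2]{A2} there is a series $R(z)$ such that for every $N$
\begin{equation}\label{MM}
\tau_U([\Lambda^{-1}])=\mathcal C^{-1}\int[d\Phi]\exp\Big(-\frac1\hbar\Tr\big(V(\Phi)-R(\Phi)-\Phi V'(\Lambda)\big)\Big).
\end{equation}
Here $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_N)$, and $[\Lambda^{-1}]$ stands for $t_k=\frac1k\Tr\Lambda^{-k}$. The integral is expanded at $\Phi=\Lambda$, and $\mathcal C$ is its Gaussian approximation at $R=0$. The series $R$ is defined by a recursion, which is solved in \cite{A2} for $U=z^n/(\hbar(1-wz))$. In the Hodge setting this covers only linear Hodge integrals.

Let
\begin{equation}\label{nu}
z_k=\frac1{w_k},\qquad \nu_k=\frac{w_k\prod_{j\ne k}(w_k-w_j)}{w_k^nP(z_k)},\qquad s_k(z)=\frac{z-z_k}{\hbar\nu_k}.
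\end{equation}
The denominator of $\nu_k$ is the polynomial $1+b_{n-1}w_k+\dots+b_1w_k^{n-1}$. Hence $\nu_k$ and $s_k^{-1}=-\hbar\nu_kw_k/(1-w_kz)$ are power series in ${\bf w}$. We call the parameters {\em generic} if the $w_k$ are distinct and nonzero and $P(z_k)\ne0$. In that case $x=-\sum_k\nu_k^{-1}\log(1-w_kz)$.

\begin{theorem}\label{ThR}
For every deformed potential the series $R$ in \eqref{MM} is
\begin{equation}\label{R}
R(z)=\hbar\sum_{k=1}^{n+1}\sum_{g\ge1}\frac{B_{2g}(1/2)}{2g(2g-1)}\,s_k(z)^{1-2g},
\end{equation}
where $B_{2g}(\cdot)$ are the Bernoulli polynomials.
\end{theorem}

Thus, for generic parameters, $e^{(R-V)/\hbar}$ is a constant multiple of the Stirling expansion of $\prod_k\Gamma(\frac12+s_k)(-\hbar\nu_kw_k)^{s_k}$. The same Bernoulli correction of a logarithm underlies the logarithmic topological recursion of Hock \cite{H1} and of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS2}. Guo, Ji, Yang and Zhang \cite{GJYZ} proved that the correlators of deformed GKMs satisfy topological recursion. Combined with the $x$--$y$ duality of \cite{ABDKS1,ABDKS2}, this suggests \eqref{R}. We give a direct proof, which is the starting point for the other theorems.

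\subsection{Normalization constant}

Theorem 2 of \cite{A2} states that
\begin{equation}\label{CU}
\tau_U=C_U\,\widehat G\cdot\tau_{U_0}.
\end{equation}
Here $\widehat G$ is an explicit element of the Heisenberg--Virasoro group, recalled in Section \ref{Sdil}, and $C_U$ does not depend on ${\bf t}$. Conjecture 4.1 of \cite{A2} asserts that $C_U=1$. For linear Hodge integrals the corresponding constant is $1$ by a theorem of Liu and Wang \cite{LW}. The comparison with $r$-spin theory in \cite[Theorem 3]{GJYZ} divides by the value at the origin, so it does not determine the constant.

Define $h_g(a,a')$ by
\[
\frac1{4\sinh(at/2)\sinh(a't/2)}=\sum_{g\ge0}h_g(a,a')\,t^{2g-2},
\]
and for $g\ge2$ put
\begin{equation}\label{Fg}
\cF_g=(2g-3)!\sum_{1\le k<l\le n+1}\frac{h_g(\nu_k,\nu_l)}{(z_k-z_l)^{2g-2}}.
\end{equation}

\begin{theorem}\label{ThC}
Each $\cF_g$ is a power series in ${\bf w}$, and
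\[
\log C_U=\hbar^{-2}A_0+A_1-\sum_{g\ge2}\hbar^{2g-2}\cF_g ,
\]
where $A_0$ and $A_1$ do not depend on $\hbar$. If $P=z^n$, then $A_0=A_1=0$ and the $\cF_g$ are polynomials in ${\bf w}$.
\end{theorem}

\begin{corollary}\label{Cor}
The conjecture $C_U=1$ is false for every $n\ge1$. For $U=z^n/(\hbar(1-wz))$ one has
\begin{equation}\label{simple}
\log C_U=\sum_{g\ge2}(2g-3)!\,\frac{B_{2g}(1/2)}{(2g)!}\binom n{2g-2}\big(\hbar w^{n+2}\big)^{2g-2},
\end{equation}
which vanishes identically only for $n=1$.
\end{corollary}

Bernoulli expressions of this kind are familiar from the free energies of topological recursion; see \cite{IKT,H2}.

\subsection{Borel summation}

We will see that the coefficients of \eqref{MM} in $\hbar$ are rational functions of ${\bf b}$, ${\bf w}$ and the $\lambda_i$. So all these parameters can be given numerical values, and we can ask for the sum of the series in $\hbar$.

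\begin{theorem}\label{ThB}
Let ${\bf b},{\bf w}$ be any complex parameters for which $P$ and $D$ are coprime. Let $\ell\subset\C$ be a ray from the origin; if some $w_k$ vanishes, finitely many rays are excluded. There are $L>0$ and a direction $\vartheta$ with the following property. For every $N$ and all distinct $\lambda_1,\dots,\lambda_N\in\ell$ with $|\lambda_i|>L$, the series $\tau_U([\Lambda^{-1}])$ is Borel summable in the direction $\vartheta$. Its sum is
\[
\frac{\det_{i,j=1}^NI_j(\lambda_i)}{\Delta(\lambda)},
\]
where the $I_j$ are the convergent integrals \eqref{I}, in which each Stirling series in $e^{R/\hbar}$ is replaced by a gamma function.
\end{theorem}

The $w_k$ need not be distinct, nonzero, real or small. For generic parameters the $I_j$ are Mellin--Barnes integrals. The asymptotic theory of such integrals for large argument is classical \cite{Br}. Here all arguments of the gamma functions scale with $1/\hbar$, and their slopes are complex.

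\subsection{Hodge integrals}

Let $\Lambda_g(u)$ be the Chern polynomial of the Hodge bundle. Let $n=1$ and
\[
w_1=-\sqrt{p+q},\qquad w_2=-q/\sqrt{p+q},
\]
with either branch of the root. Following \cite{A1,A2}, put
\[
\tau_{q,p}=\exp\sum_{2g-2+m>0}\frac{\hbar^{2g-2+m}}{m!}\int_{\overline{\mathcal M}_{g,m}}\Lambda_g(-q)\Lambda_g(-p)\Lambda_g\Big(\frac{pq}{p+q}\Big)\prod_{i=1}^m\sum_{a\ge0}T_a\psi_i^a ,
\]
where the terms with $m=0$ are included. The variable $T_a$ is obtained from $(-\p_x)^az^{-1}$ by replacing $z^{-k}$ with $kt_k$. Let $dy=dx/z$, $y(0)=0$, and $\sum\tilde v_kz^k=\int_0^z(\eta-y(\eta))\,dx(\eta)$. Theorem 3 of \cite{A2}, with the power of $\hbar$ in the shift written out, says that
\begin{equation}\label{T3}
\tau_{q,p}({\bf t})=\tilde C\,\tau_U({\bf t}+\hbar^{-1}\tilde{\bf v})
\end{equation}
for some constant $\tilde C$. To state its exact form, put $a=w_1^2w_2$, $a'=-w_1w_2^2$ and
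\begin{align*}
X(z)&=(w_1z-1)(1-w_2z)^{-w_1/w_2},\\
\mathcal A(X,\xi)&=\frac1{\hbar(w_1-w_2)}\Big(\frac{Xe^{-w_1\xi}}{w_1^2}+\frac{e^{-w_2\xi}}{w_2^2}\Big)+\Big(\frac1{\hbar w_1w_2}+\frac{w_1+w_2}2\Big)\xi .
\end{align*}

\begin{theorem}\label{ThH}
{\rm(i)} For all $p,q$ with $p+q\neq0$,
\[
\log\tilde C=\sum_{g\ge2}(2g-3)!\,h_g(a,a')\,\hbar^{2g-2}.
\]
{\rm(ii)} Let $w_2<0<w_1$, and let the $\lambda_i$ be distinct and larger than a constant depending only on ${\bf w}$. Then $\tau_{q,p}([\Lambda^{-1}]-\hbar^{-1}\tilde{\bf v})$ is Borel summable in the direction $\hbar>0$. Its sum is
\begin{equation}\label{Herm}
\frac{e^{\mathcal B}}{\mathcal N}\int[d\Phi]\prod_{i<j}\frac{|e^{-w_1\xi_i}-e^{-w_1\xi_j}|\,|e^{-w_2\xi_i}-e^{-w_2\xi_j}|}{(\xi_i-\xi_j)^2}\;e^{-\Tr\mathcal A(X(\Lambda),\Phi)} .
\end{equation}
The integral is over Hermitian $N\times N$ matrices $\Phi$ with eigenvalues $\xi_i$, and it converges. The factor $\mathcal N$ is its leading asymptotics as $\hbar\to0$, and
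\[
\mathcal B=\int_0^\infty e^{-t/\hbar}\Big(\frac1{4\sinh(at/2)\sinh(a't/2)}-\frac{h_0(a,a')}{t^2}-h_1(a,a')\Big)\frac{dt}t .
\]
\end{theorem}

With the negative branch of the root, the condition in (ii) reads $q<0<p+q$. Up to order and a common sign, every Calabi--Yau triple of nonzero real numbers arises in this way.

\subsection{Organization of the paper}

In Section \ref{S2} we write the wave function as a multiple integral and prove Theorem \ref{ThR}. In Section \ref{S3} we compute $C_U$ from the one-point function. Section \ref{S4} contains the proof of Borel summability. In Section \ref{S5} we specialize to Hodge integrals and list what remains open.

\subsection*{Notation}

We write $\p=\p/\p z$, $\p_x=(x')^{-1}\p$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. Operators in $z$ are set in typewriter font, and ${}^*$ on an operator denotes the formal adjoint. The ring $\cO\subset\C[{\bf b}][[{\bf w}]]$ is obtained from $\C[{\bf b},{\bf w}]$ by inverting the polynomials $w_k^nP(z_k)$. Finally,
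\[
\Gamma_*(s)=\frac{\Gamma(s+\frac12)}{\sqrt{2\pi}\,s^se^{-s}},\qquad \log\Gamma_*(s)\sim\sum_{g\ge1}\frac{B_{2g}(1/2)}{2g(2g-1)}s^{1-2g}.
\]

\section{Admissible basis at finite size}\label{S2}

In this section $R$ denotes the series \eqref{R}. We show that it turns the integrals of the deformed GKM into a basis of the form $z^{j-1}(1+O(z^{-1}))$.

\subsection{Formal Fourier transform}

The Sato Grassmannian is taken over $\C[{\bf b}]((\hbar))[[{\bf w}]]$. Statements about it are read modulo an arbitrary power of the ideal $({\bf w})$, so that $V$, $1/D$ and $e^{R/\hbar}$ are polynomials in $z$. Let $H_+$ be the space of polynomials in $z$, and $H_-$ the space of series in $z^{-1}$ without constant term. If a point of the Grassmannian has a basis $\Phi_j=z^{j-1}(1+O(z^{-1}))$, $j\ge1$, then its normalized tau-function satisfies
\begin{equation}\label{det}
\tau([\Lambda^{-1}])=\frac{\det_{i,j=1}^N\Phi_j(\lambda_i)}{\Delta(\lambda)}.
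\end{equation}

Put
\[
E(\varphi,z)=\int_z^\varphi\big(x(z)-x(\eta)\big)d\eta,\qquad
(\tF\cdot g)(z)=\sqrt{\frac{x'(z)}{2\pi\hbar}}\int g(\varphi)\,e^{E(\varphi,z)/\hbar}d\varphi ,
\]
where the integral is expanded at $\varphi=z$. The point of the Grassmannian which defines $\tau_U$ is $\cW_U=\tF\cdot H_+$ \cite[Section 4.2]{A2}. Let
\[
\tT=\tF\,e^{R/\hbar},\qquad \Psi=\tT\cdot1,\qquad \hat x=x-R',\qquad
\tQ=z+\hbar\nabla,\qquad \nabla=\frac DP\,\p+\frac12\Big(\frac DP\Big)' .
\]
Then $\tT=1+O(\hbar)$. Each coefficient of $\tT$ in $\hbar$ is a differential operator with coefficients in $\cO[z,P^{-1},D^{-1}]$. We have $\p_zE=x'(z)(\varphi-z)$ and $\p_\varphi E=x(z)-x(\varphi)$. Differentiating under the integral sign and integrating by parts, we obtain
\begin{equation}\label{inter}
\tQ\,\tT=\tT\,z,\qquad x\,\tT=\tT\,(\hat x-\hbar\p).
\end{equation}

\subsection{Wave function}

For generic parameters put $m_k=(z-z_k)/\nu_k$, and let $\Theta\subset\C^{n+1}$ be the hyperplane $\sum_k\theta_k/\nu_k=0$.

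\begin{lemma}\label{Ltoda}
The series $\Psi$ is the expansion at $\theta=0$ of the integral
\begin{equation}\label{toda}
\int_\Theta\exp\sum_{k=1}^{n+1}\Big(-\frac{m_k}\hbar\big(e^{\theta_k}-1-\theta_k\big)+\frac{\theta_k}2\Big)\,d\theta
\end{equation}
divided by its Gaussian approximation. Suppose that $\nu_k>0$, $z_k\in\R$, $z>\max z_k$ and $\hbar>0$. Then the same ratio, with the integral taken over the real points of $\Theta$, equals
\begin{equation}\label{MB}
\sqrt{\frac{-x'(z)}{2\pi\hbar}}\int_\R e^{E(\varphi,z)/\hbar}\prod_k\Gamma_*(s_k(\varphi))\,d\xi,\qquad \varphi=z+i\xi .
\end{equation}
\end{lemma}

\begin{proof}
Both expansions are defined for independent variables $\nu_k,z_k,z$, and their coefficients are rational in these variables. It therefore suffices to treat the real case. Write $s_k=s_k(\varphi)$. Then $E=\sum E_k$, where
\[
E_k/\hbar=s_k\log(\hbar s_k/m_k)-s_k+m_k/\hbar .
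\]
In Euler's integral $\Gamma(s+\frac12)=\int_0^\infty u^{s-1/2}e^{-u}du$ substitute $u=m_ke^\theta/\hbar$. This gives
\[
e^{E_k/\hbar}\,\Gamma_*(s_k)=\sqrt{\frac{m_k}{2\pi\hbar}}\int_\R\exp\Big(-\frac{m_k}\hbar\big(e^\theta-1-\theta\big)+\frac\theta2+\frac{i\xi\theta}{\hbar\nu_k}\Big)d\theta .
\]
Each factor is the Fourier transform of a Schwartz function. By Fourier inversion, \eqref{MB} equals \eqref{toda} multiplied by $\hbar^{-n/2}$ and by a factor independent of $\hbar$.

Since $\p_\xi\re E=-\sum\nu_k^{-1}\arg(\varphi-z_k)$, the function $\re E$ has its only maximum at $\xi=0$ and decreases linearly at infinity. So Laplace's method and Stirling's formula show that \eqref{MB} has the asymptotic expansion $\Psi$. The phase of \eqref{toda} is strictly convex with its minimum at $0$, so Laplace's method applies there too. The prefactor is the inverse Gaussian approximation because $\Psi=1+O(\hbar)$.
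\end{proof}

For equal $\nu_k$, integrals of the type \eqref{toda} are Givental's mirrors of projective spaces \cite{Giv}. Their relation to topological recursion is studied in \cite{FIMS}.

\begin{lemma}\label{Lreg}
The coefficient of $\hbar^j$ in $\Psi$ belongs to $\cO[z,P^{-1}]$ and is $O(z^{-j})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let the parameters be generic. Up to nonzero constants, the determinant of the form $\sum m_k\theta_k^2$ on $\Theta$ is
\[
\prod_lm_l\cdot\sum_k\frac1{\nu_k^2m_k}=-x'(z)\prod_lm_l\ \propto\ P(z).
\]
So in the expansion of \eqref{toda} the propagator has poles only at the zeros of $P$, and it is $O(z^{-1})$ at infinity. The vertices coming from the phase are linear in $z$. A term of order $\hbar^j$ has $j$ more propagators than such vertices. Hence the coefficient of $\hbar^j$ is regular at each $z_k$ and is $O(z^{-j})$.

This coefficient lies in $\cO[z,P^{-1},D^{-1}]$. The elements $1-w_kz$ are prime in $\cO[z,P^{-1}]$, so regularity at $z_k$ for generic parameters removes them from the denominator. The bound on the degree of the numerator holds for generic parameters, hence identically.
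\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ThR}]
The polynomial $P$ is monic and independent of ${\bf w}$. For elements of $\cO[z,P^{-1}]$, expansion in ${\bf w}$ therefore commutes with expansion at $z=\infty$. By Lemma \ref{Lreg}, $\Psi=1+O(z^{-1})$. Since $D/P=O(z)$, the operator $\nabla$ does not raise the degree in $z$. From \eqref{inter} we get
\begin{equation}\label{basis}
\Phi_j:=\tT\cdot z^{j-1}=\tQ^{j-1}\cdot\Psi=z^{j-1}(1+O(z^{-1})),\qquad j\in\mathbb Z .
\end{equation}
Multiplication by $e^{R/\hbar}$ is invertible on $H_+$, so the $\Phi_j$ with $j\ge1$ form a basis of $\cW_U$. In particular, $\Psi$ is the unique element of $\cW_U\cap(1+H_-)$. In \cite{A2} the series $R$ is defined by the requirement that $\tF\cdot e^{R/\hbar}$ be this element. As $\tF$ is injective, that series is \eqref{R}. Formula \eqref{MM} is \eqref{det} rewritten with the Harish-Chandra--Itzykson--Zuber formula.
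\end{proof}

We record two consequences of \eqref{basis}. First, $\tT\cdot H_-=H_-$. Second, $\tT$ maps polynomials into $\cO[z,P^{-1}][[\hbar]]$, so the coefficients of $\tT$ and $\tT^{-1}$ lie in $\cO[z,P^{-1}]$.

\section{Normalization constant}\label{S3}

In this section we express $C_U$ through a single integral of the one-point function, and evaluate this integral by residues.

\subsection{Dilaton equation}\label{Sdil}

Let $\widehat J_k=\p/\p t_k$ and $\widehat J_{-k}=kt_k$ for $k>0$, and let $\widehat J_0=0$. For a series $h=\sum h_kz^k$ put $\widehat h=\sum h_k\widehat J_k$. The commutator of two such operators is a scalar. Let $S(z)=\int_0^z\eta\,dx(\eta)$, and let $x_0$ and $S_0$ be the values of $x$ and $S$ at ${\bf w}=0$. Define $f=z+O({\bf w})$ by $x_0(f(z))=x(z)$. The operator in \eqref{CU} is
\[
\widehat G=e^{\widehat u}\,\widehat V,\qquad u=\hbar^{-1}(S_0\circ f-S).
\]
Here $\widehat V$ is the exponential of a combination of Virasoro operators. It is independent of $\hbar$ and satisfies $\widehat V\,\widehat h\,\widehat V^{-1}=\widehat{h\circ f}$. Put
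\[
\sigma_U=\widehat S\cdot\log\tau_U\big|_{{\bf t}=0},\qquad \varpi=\big[\widehat{S_0\circ f},\widehat S\big].
\]
The next lemma is a version, valid for all $P$, of the dilaton equation in \cite[Section 4.7]{A2}.

\begin{lemma}\label{Ldil}
$\hbar\p_\hbar\log C_U=\hbar^{-1}(\sigma_{U_0}-\sigma_U)-\hbar^{-2}\varpi$.
\end{lemma}

\begin{proof}
The operator $\hbar\p_\hbar-\hbar^{-1}S_0$ preserves $\cW_{U_0}$ \cite[Section 3.6]{A2}. Thus, to first order, rescaling $\hbar$ moves $\cW_{U_0}$ in the same way as multiplication by $\hbar^{-1}S_0$. Hence $\tau_{U_0}$ is an eigenfunction of $\hbar\p_\hbar-\hbar^{-1}\widehat S_0$. Setting ${\bf t}=0$ shows that the eigenvalue is $-\hbar^{-1}\sigma_{U_0}$. Next,
\[
\widehat G\big(\hbar\p_\hbar-\hbar^{-1}\widehat S_0\big)\widehat G^{-1}
=\hbar\p_\hbar+\widehat u-\hbar^{-1}\widehat{S_0\circ f}-\hbar^{-1}\big[\widehat u,\widehat{S_0\circ f}\big]
=\hbar\p_\hbar-\hbar^{-1}\widehat S-\hbar^{-2}\varpi .
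\]
Apply this operator to $\widehat G\cdot\tau_{U_0}=C_U^{-1}\tau_U$ and set ${\bf t}=0$.
\end{proof}

\subsection{One-point function}

Let
\[
W(z)=\sum_{k\ge1}\frac{\p\log\tau_U}{\p t_k}({\bf 0})\,z^{-k-1},\qquad \tT^\vee=(\tT^{-1})^*,\qquad \Psi^\vee=\tT^\vee\cdot1 .
\]

\begin{lemma}\label{LW1}
We have $W\in\hbar\,\cO[z,P^{-1}][[\hbar]]$ and $\Psi\Psi^\vee=1-\hbar\,(W/x')'$.
\end{lemma}

\begin{proof}
Consider
\[
K(z,z')=\frac{\tau_U([z^{-1}]-[z'^{-1}])}{z'-z}=\frac1{z'-z}+W(z)+O(z'-z).
\]
Expanded for $|z'|>|z|$, this is the kernel of the projection onto $\cW_U$ along $H_-$ \cite[Section 2.5]{A2}. Since $\tT\cdot H_+=\cW_U$ and $\tT\cdot H_-=H_-$, this projection is $\tT\pi_+\tT^{-1}$, where $\pi_+$ is the projection onto $H_+$. Hence
\[
K=\tT_z\,\tT^\vee_{z'}\cdot\frac1{z'-z},
\]
which proves the first claim.

By \eqref{inter}, $\tQ^*\tT^\vee=\tT^\vee z$, and $\tQ^*=z-\hbar\nabla$. Therefore
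\[
\big(z'-z-\hbar\nabla_z-\hbar\nabla_{z'}\big)\cdot K=\Psi(z)\Psi^\vee(z').
\]
Taylor expansion shows that $(\nabla_z+\nabla_{z'})\cdot(z'-z)^{-1}$ vanishes at $z'=z$. On the regular part of $K$ the same operator gives $(W/x')'$ at $z'=z$. Restricting to the diagonal proves the second claim.
\end{proof}

Define $e_j(z)$ by
\[
\sum_{j\ge0}e_jv^j=\exp\int_0^v\big(\hat x(z-\hbar t)-x(z)\big)dt .
\]
Only finitely many $e_j$ contribute to each order in $\hbar$. The first ones are
\begin{equation}\label{e}
e_0=1,\qquad e_1=-R',\qquad e_2=\tfrac12R'^2-\tfrac\hbar2(x'-R'').
\end{equation}
The following formula is a form of the one-point case of $x$--$y$ duality \cite{H1,ABDKS2}. We derive it from \eqref{inter}.

\begin{lemma}\label{LY}
We have $W=Y'$, where
\[
\hbar Y=-R-\sum_{j\ge2}(-\p_x)^{j-2}\frac{e_j}{x'} .
\]
For generic parameters the coefficient of $\hbar^i$ in $Y$ is regular at each $z_k$ and is $O(z^{-i})$ at infinity.
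\end{lemma}

\begin{proof}
Let the parameters be generic, and let $\mathtt L$ be the operator $h\mapsto\tT^{-1}\cdot(h\Psi)$. At each order in $\hbar$ it is a differential operator. By \eqref{inter},
\[
\mathtt L\cdot e^{vx}=e^{v(\hat x-\hbar\p)}\cdot1=\exp\int_0^v\hat x(z-\hbar t)\,dt .
\]
Hence $\mathtt L=\sum e_j\p_x^j$. Computing $\mathtt L^*\cdot1$ from the two descriptions of $\mathtt L$ gives
\[
\Psi\Psi^\vee=x'\sum_{j\ge0}(-\p_x)^j\frac{e_j}{x'} .
\]
Together with Lemma \ref{LW1}, this shows that $(W-Y')/x'$ does not depend on $z$.

At infinity $x'$ has exact order $z^{-1}$, so $\p_x$ does not raise the degree. The coefficient of $\hbar^i$ is $O(z^{-i})$ in $e_j$ and $O(z^{1-i})$ in $R$. This gives the bound on $Y$. In particular $Y'=O(z^{-2})$. Since also $W=O(z^{-2})$, we get $W=Y'$. Finally, $Y$ is regular at $z_k$ because its coefficients are rational and $W$ is regular there.
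\end{proof}

\subsection{Residues}

\begin{proof}[\bf Proof of Theorem \ref{ThC}]
The series $\sigma_U$ is the coefficient of $z^{-1}$ in $SW$, where $S$ is first expanded in ${\bf w}$. For small ${\bf w}$ it is thus the integral of $SW\,dz/2\pi i$ over a circle which encloses the zeros of $P$ and none of the $z_k$. Integration by parts gives
\[
\sigma_U=-\sum_{P(z)=0}\res\,Yz\,dx\ \in\ \hbar\,\cO[[\hbar]] .
\]
Let the parameters be generic, and from now on ignore the terms of order $\hbar^0$ and $\hbar^1$ in $Y$ and $\sigma_U$. By Lemma \ref{LY}, the form $Yz\,dx$ then has no residue at infinity and at most simple poles at the $z_k$. So
\[
\sigma_U=\sum_kz_k\res_{z=z_k}Y\,dx=-\frac1\hbar\sum_kz_k\res_{z=z_k}\Big(Rx'+\frac12R'^2\Big)dz .
\]
The second equality follows from \eqref{e}, because the terms of $Y$ with $j\ge3$ and the term with $R''$ contribute exact forms.

Put $x_k'=-\nu_k^{-1}(z-z_k)^{-1}$ and
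\[
\varsigma_k=\frac{\hbar\nu_k\p}{2\sinh(\hbar\nu_k\p/2)}=\sum_{g\ge0}\frac{B_{2g}(1/2)}{(2g)!}(\hbar\nu_k\p)^{2g}.
\]
Then $x'=\sum x_k'$, and $R=\sum R_k$ with $R_k=\p^{-2}(1-\varsigma_k)\,x_k'$. The operator $\p^{-2}(1-\varsigma_k)$ is an even power series in $\p$. For any even series $\mathtt E$ in $\p$ and any $h$ regular at $z_k$,
\[
\res_{z=z_k}(\mathtt E\,x_k')\,h\,dz=-\nu_k^{-1}(\mathtt E\,h)(z_k).
\]
The expression $R_kx_k'+\frac12R_k'^2$ contains only powers $(z-z_k)^{-i}$ with $i\ge2$, so it has no residue. For $l\ne k$ we use
\[
(1-\varsigma_k)+(1-\varsigma_l)-(1-\varsigma_k)(1-\varsigma_l)=1-\varsigma_k\varsigma_l
\]
and obtain
\begin{align*}
\res_{z=z_k}\big(R_kx_l'+R_lx_k'-R_kR_l''\big)dz&=-\nu_k^{-1}\big(\p^{-2}(1-\varsigma_k\varsigma_l)\,x_l'\big)(z_k)\\
&=-\sum_{g\ge1}\hbar^{2g}\,\frac{(2g-2)!\,h_g(\nu_k,\nu_l)}{(z_k-z_l)^{2g-1}} .
\end{align*}
The left side is the whole contribution of the pair $(k,l)$, since $R_k'R_l'$ and $-R_kR_l''$ differ by a derivative. Multiply by $-z_k/\hbar$ and add the terms for $(k,l)$ and $(l,k)$. Restoring the term of order $\hbar$, we find
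\begin{equation}\label{sigma}
\sigma_U=\hbar\,\sigma^{(1)}_U+\sum_{g\ge2}(2g-2)\,\hbar^{2g-1}\cF_g ,
\end{equation}
with $\sigma_U^{(1)}$ independent of $\hbar$. In particular $\cF_g\in\cO$. For $P=z^n$ this ring is $\C[{\bf w}]$.

Let ${\bf w}\to0$ along a generic line. Then $\nu_k$ has exact order $|{\bf w}|^{n+1}$, and $(z_k-z_l)^{-1}=O(|{\bf w}|)$. As $h_g$ is homogeneous of degree $2g-2>0$, we get $\cF_g|_{{\bf w}=0}=0$. Now insert \eqref{sigma} into Lemma \ref{Ldil}. The left side there has no term of order $\hbar^0$, so the terms $\sigma^{(1)}$ cancel. Integration in $\hbar$ gives the stated formula with $A_0=\varpi/2$.

If $P=z^n$, then $S_0\circ f$ contains only positive powers of $z$, so $\varpi=0$. In this case \eqref{CU} is homogeneous of degree zero for the grading $\deg t_k=-k$, $\deg w_k=-1$, $\deg\hbar=n+2$. Hence $A_1$ does not depend on ${\bf w}$. It vanishes because $C_U=1$ at ${\bf w}=0$.
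\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor}]
Put $\beta_i=B_{2i}(1/2)/(2i)!$, so that $h_g(a,a')=\sum_{i+j=g}\beta_i\beta_ja^{2i-1}a'^{\,2j-1}$. For $n=1$,
\[
\cF_2=-\frac{w_1w_2\,(7w_1^4+10w_1^2w_2^2+7w_2^4)}{5760}\ne0 .
\]
For general $n$ take $P=z^n$ and $w_1=w$, and let $w_2,\dots,w_{n+1}$ tend to $0$ at a common rate $\delta$ along a generic line. Then $\nu_1\to w^{n+1}$, the other $\nu_l$ have exact order $\delta^n$, and every $(z_k-z_l)^{-1}$ is $O(\delta)$. So all terms of \eqref{Fg} tend to zero, except those with $k=1$ and $(i,j)=(g,0)$. The sum of these is
\[
\beta_g\,\nu_1^{2g-1}\,\p^{2g-3}(x'-x_1')(z_1).
\]
In the limit, $x'-x_1'=-w^{-n}((1+t)^n-1)/t$ with $t=wz-1$. Hence
\[
\cF_g=-\beta_g\,(2g-3)!\binom n{2g-2}w^{(n+2)(2g-2)} .
\]
This is \eqref{simple}. Its term with $g=2$ is nonzero for $n\ge2$.
\end{proof}

\section{Borel summability}\label{S4}

In this section ${\bf b}$ and ${\bf w}$ are complex numbers with $P$ and $D$ coprime. We construct functions which have the expansions $\Phi_j$ in a sector of the $\hbar$-plane wider than a half-plane.

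\subsection{Watson's theorem}

A function $I(\hbar)$, holomorphic for small $\hbar$ in a sector, has the {\em Gevrey expansion} $\sum a_i\hbar^i$ if for some $C$ and all $M$
\[
\Big|I(\hbar)-\sum_{i<M}a_i\hbar^i\Big|\le C^{M+1}M!\,|\hbar|^M .
\]
Watson's theorem says that if the opening of the sector exceeds $\pi$, then the series is Borel summable in the bisecting direction, with sum $I$. Gevrey expansions are preserved by sums, products and exponentials. See \cite{Bal} for these facts.

We also use two classical properties of $\Gamma_*$.
\begin{itemize}
\item Stirling's series is a Gevrey expansion in $1/s$ on each sector $|\arg s|\le\pi-\delta$. The series for $\log\Gamma_*$ is odd, so $\Gamma_*(s)$ and $\Gamma_*(-s)^{-1}$ have the same formal expansion.
\item By the reflection formula, $\Gamma_*^{\pm1}$ is bounded on the set of points at distance at least $1$ from the negative real axis.
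\end{itemize}

\subsection{Integration contours}

Let $d$ be the number of vanishing $w_k$. Then $x'(z)=cz^{d-1}(1+O(z^{-1}))$ with $c\ne0$. For $z\in\ell$ put
\[
\varphi=z\rho,\qquad \mu=-cz^{d+1}/\hbar,\qquad \alpha=\arg\mu,\qquad E(\varphi,z)/\hbar=\mu\,\phi(\rho).
\]
The angle $\alpha$ depends only on $\ell$ and $\arg\hbar$. We have
\begin{equation}\label{phi}
\phi(1)=\phi'(1)=0,\qquad \phi''(\rho)=\rho^{d-1}\big(1+O(|z\rho|^{-1})\big).
\end{equation}
The function $\phi$ is considered on the universal cover of a region where $|\rho|$ is bounded below. The letter $\delta$ denotes various positive constants.

\begin{lemma}\label{Lcont}
Let $\epsilon>0$ be small, let $|\alpha|\le\pi/2+\epsilon$, and let $|z|$ be large. There is a contour $\gamma$ made of two arcs $\rho(t)$, $t\ge0$, which leave $\rho=1$ through opposite valleys of $\re(\mu\phi)$. On both arcs $|\rho|$ is bounded below and grows polynomially in $t$, and
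\[
|\arg(\mu\rho)|\le\frac\pi2+2\epsilon,\qquad \re(\mu\phi)\le-\delta\,|\mu|\min(t,t^2).
\]
The bounds are uniform in $\alpha$ and $z$.
\end{lemma}

\begin{proof}
Put $\kappa=d+\frac12$, $\omega=\frac\pi2-\alpha+2\epsilon$ and $\beta=\kappa\omega/(d+1)$. Then $\epsilon\le\omega\le\pi+3\epsilon$, so $0<\beta\le\pi-4\epsilon$ for small $\epsilon$. Define the upper arc by
\[
\rho(t)^\kappa=1+te^{i\beta}.
\]
On it $|\rho|$ is comparable to $(1+t)^{1/\kappa}$. The angle $\theta(t)=\arg\rho(t)$ increases from $0$ to $\beta/\kappa\le\omega$. This gives the bound on $\arg(\mu\rho)$. By \eqref{phi},
\[
\frac{d\phi}{dt}=\kappa^{-2}\int_0^te^{2i\beta}\rho(t)^{1/2-d}\rho(t')^{-1/2}\big(1+O(|z|^{-1})\big)\,dt' .
\]
Apart from the error factor, the argument of the integrand is $2\beta-d\,\theta(t)+\frac12(\theta(t)-\theta(t'))$. This lies between
\[
2\beta-\frac{d\beta}\kappa=\omega\qquad\text{and}\qquad 2\beta+\frac\beta{2\kappa}=\omega+\beta .
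\]
After multiplication by $\mu$ the argument lies in $[\frac\pi2+2\epsilon,\frac{3\pi}2-2\epsilon]$. So for large $|z|$
\[
\frac d{dt}\re(\mu\phi)\le-\delta|\mu|\,t\,(1+t)^{-d/\kappa}\le-\delta|\mu|\,\frac t{1+t},
\]
and we integrate in $t$.

The lower arc is the complex conjugate of the upper arc constructed for $-\alpha$. Near $\rho=1$ the argument of $\mu^{1/2}(\rho-1)$ lies in $(\frac\pi4,\frac{3\pi}4)$ on one arc and in $(-\frac{3\pi}4,-\frac\pi4)$ on the other. So the valleys are opposite.
\end{proof}

\subsection{Convergent integrals}

Only the indices with $\nu_k\ne0$ contribute to $R$. For each of them choose the sign $\varepsilon_k=\pm1$ so that
\[
\gamma_k:=\arg\frac{-\varepsilon_k}{c\,\nu_kz^d}\in\Big[-\frac\pi2,\frac\pi2\Big).
\]
Then $\arg(\varepsilon_ks_k(\varphi))=\gamma_k+\arg(\mu\rho)+O(|z|^{-1})$. Define
\begin{equation}\label{I}
I_j(z)=\sqrt{\frac{x'(z)}{2\pi\hbar}}\int_{z\gamma}\varphi^{j-1}\,e^{E(\varphi,z)/\hbar}\prod_{\nu_k\ne0}\Gamma_*\big(\varepsilon_ks_k(\varphi)\big)^{\varepsilon_k}\,d\varphi .
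\end{equation}
The branch of the root is the one that makes the leading term $z^{j-1}$. In one borderline case, treated at the end of the proof, the contour has to be modified.

\begin{proof}[\bf Proof of Theorem \ref{ThB}]
By \eqref{det} and Watson's theorem, it suffices to show that $I_j(z)$ has the Gevrey expansion $\Phi_j(z)$ in a sector of opening greater than $\pi$. The sector must be the same for all $j$ and all large $z\in\ell$.

Suppose first that no $\gamma_k$ equals $-\pi/2$. Choose $\epsilon$ with $|\gamma_k|<\pi/2-3\epsilon$ for all $k$, and let $|\alpha|\le\pi/2+\epsilon$. For large $|z|$ we have $|\arg(\varepsilon_ks_k)|\le\pi-\epsilon/2$ on $\gamma$, and $|s_k|\ge\delta/|\hbar|$. So the gamma factors are bounded, and the integral converges by Lemma \ref{Lcont}. The estimates of that lemma persist under small changes of $\beta$. By Cauchy's theorem the contour may therefore be kept fixed when $\hbar$ varies slightly, and $I_j$ is holomorphic in $\hbar$.

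The part of $\gamma$ outside a small neighbourhood of $\rho=1$ contributes $O(e^{-\delta/|\hbar|})$. This is $O(\delta^{-M}M!\,|\hbar|^M)$ uniformly in $M$. Inside the neighbourhood choose a coordinate $\zeta$ with $E=-\zeta^2$, and straighten the contour. Up to an error of the same kind, $I_j$ becomes
\[
\hbar^{-1/2}\int e^{-\zeta^2/\hbar}\,g(\zeta,\hbar)\,d\zeta
\]
over a short segment in the direction of $\hbar^{1/2}$. The amplitude $g$ is holomorphic in a disc. It has a Gevrey expansion $\sum g_i(\zeta)\hbar^i$ uniformly in that disc, given by Stirling's series. Truncate this expansion at order $M$. Replace each $g_i$ by its Taylor polynomial of degree less than $2(M-i)$, and extend the integration to the whole line. By Cauchy's estimates the $i$-th error is at most $C^{M+1}i!\,(M-i)!\,|\hbar|^M$. So $I_j$ has a Gevrey expansion, and its coefficients are those of $\tF\cdot(e^{R/\hbar}z^{j-1})=\Phi_j$. The direction of summation is $\alpha=0$.

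Now suppose that some $\gamma_k$ equals $-\pi/2$. For $d\ge1$ this happens only on finitely many rays $\ell$, which we exclude. Let $d=0$. Choose $\epsilon$ with $\gamma_k<\pi/2-3\epsilon$ for all $k$, and restrict $\alpha$ to $[-\frac\pi2+\frac\epsilon2,\frac\pi2+\epsilon]$. This interval is still longer than $\pi$.

Keep the upper arc. Follow the lower arc until $\arg(\mu\rho)=-\frac\pi2+\frac\epsilon4$, and continue along the half-line on which $d(\mu\rho)=-i\,d\xi$, $\xi\ge0$. On this half-line $\arg\rho\le-\epsilon/4$ and $\phi'=\log\rho+O(|z|^{-1})$. Hence
\[
\frac d{d\xi}\re(\mu\phi)=\operatorname{Im}\phi'\le-\frac\epsilon8
\]
for large $|z|$. Moreover $\re(\mu\rho)\ge\delta|\mu|$ there. So for large $|z|$ each $\varepsilon_ks_k$ stays at distance at least $\delta/|\hbar|$ from the negative real axis, and the gamma factors are bounded. The half-line thus contributes $O(e^{-\delta/|\hbar|})$. To see that $I_j$ is holomorphic in $\hbar$, use $\mu\rho$ as the variable of integration; in this variable the direction of the half-line is fixed. The analysis near $\rho=1$ is unchanged.
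\end{proof}

\section{Cubic Hodge integrals}\label{S5}

In this section $n=1$, so that $P=z$, $\nu_1=w_1(w_1-w_2)$ and $\nu_2=w_2(w_2-w_1)$.

\subsection{Constant term}

\begin{proof}[\bf Proof of Theorem \ref{ThH}(i)]
We use the main identity of \cite{A1}, in the form quoted in \cite[Section 5.3]{A2}:
\[
\tau_{q,p}=e^{\widehat v}\,\widehat V\cdot\tau_{U_0},\qquad v=\hbar^{-1}\int_0^z(f-y)\,dx .
\]
Both $u$ and $v$ contain only positive powers of $z$, and $v-u=\hbar^{-1}\sum\tilde v_kz^k$. Comparison with \eqref{CU} gives \eqref{T3} with $\tilde C=C_U^{-1}$. Now apply Theorem \ref{ThC}, noting that $\nu_1/(z_2-z_1)=a$ and $\nu_2/(z_2-z_1)=a'$.
\end{proof}

\begin{remark}
For $q=0$ we get $\tilde C=1$, in agreement with \cite{LW}. For $w_1=w_2=w$ we get
\[
\log\tilde C=\sum_{g\ge2}\frac{B_{2g}}{2g(2g-2)}\,(\hbar w^3)^{2g-2}.
\]
The coefficients are the orbifold Euler characteristics of $\mathcal M_g$ \cite{HZ}.
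\end{remark}

\subsection{Hermitian matrix integral}

\begin{proof}[\bf Proof of Theorem \ref{ThH}(ii)]
By \eqref{T3} the series in question is $\tilde C\,\tau_U([\Lambda^{-1}])$. The Borel transform of $\log\tilde C$ is the coefficient of $e^{-t/\hbar}dt$ in $\mathcal B$. It is holomorphic and bounded in a sector around the positive axis. So $\tilde C$ has the Borel sum $e^{\mathcal B}$.

For the second factor we have $\nu_k>0$, $d=0$ and $c=1/(w_1w_2)<0$. Take $\ell=\R_{>0}$. Then $\varepsilon_k=1$ and $\gamma_k=0$, so Theorem \ref{ThB} applies in the direction $\hbar>0$. At infinity, between $\gamma$ and the line $\re\rho=1$, one has $\re\phi\le-\delta|\rho|$. So we may move the contour to this line. Then $I_1$ is the integral \eqref{MB}, and differentiation under the integral sign gives $I_j=\tQ^{j-1}\cdot I_1$.

The line $\Theta$ is parametrized by $\theta_k=-w_k\eta$, and $w_1^2m_1+w_2^2m_2=z$. Lemma \ref{Ltoda} therefore gives
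\begin{equation}\label{I1}
I_1=\sqrt{\frac z{2\pi\hbar}}\int_\R\exp\Big(-\frac1\hbar\sum_{k=1}^2m_k\big(e^{-w_k\eta}-1+w_k\eta\big)-\frac{w_1+w_2}2\,\eta\Big)d\eta .
\end{equation}
Substitute $\eta=\xi+w_2^{-1}\log(1-w_2z)$. Then $I_1=A(z)J_1(X(z))$, where
\begin{align*}
J_j(X)&=\int_\R e^{-(j-1)w_2\xi-\mathcal A(X,\xi)}\,d\xi,\\
A(z)&=\sqrt{\frac{-x'(z)X(z)}{2\pi\hbar}}\,\exp\frac1\hbar\Big(m_1+m_2-\frac{\log(1-w_2z)}{w_1w_2^2}\Big).
\end{align*}
We have $\p_x=-\nu_1X\p_X$, and the $x$-derivative of the last bracket is $w_1^{-1}-z$. Hence
\[
A^{-1}\tQ A=w_1^{-1}-\hbar\nu_1\big(X\p_X+\tfrac12\big).
\]
The integral of the $\xi$-derivative of the integrand of $J_j$ vanishes. This gives
\[
-\hbar\nu_1X\p_XJ_j=-w_2^{-1}J_{j+1}+c_jJ_j
\]
with $c_j$ independent of $X$. So $I_j$ equals $(-w_2)^{1-j}AJ_j$ plus a combination of $AJ_1,\dots,AJ_{j-1}$ with coefficients independent of $z$. It follows that
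\[
\det I_j(\lambda_i)=(-w_2)^{-N(N-1)/2}\prod_iA(\lambda_i)\,\det J_j(X(\lambda_i)).
\]
The last determinant equals
\[
\frac1{N!}\int_{\R^N}\Delta(e^{-w_2\xi})\,\det_{i,j}e^{-\mathcal A(X(\lambda_i),\xi_j)}\,d\xi .
\]
Apply the Harish-Chandra--Itzykson--Zuber formula to the matrices $X(\Lambda)$ and $e^{-w_1\Phi}$. It replaces the inner determinant by $\Delta(e^{-w_1\xi})$ times the unitary average of $e^{-\Tr\mathcal A(X(\Lambda),\Phi)}$, up to a factor independent of $\xi$. The product of the two Vandermonde determinants has constant sign.

We obtain the integral in \eqref{Herm}, multiplied by a factor of the form $k_1\hbar^{-N^2/2}e^{k_2/\hbar}$, where $k_1,k_2$ do not depend on $\hbar$. Since $\det I_j(\lambda_i)/\Delta(\lambda)\to1$ as $\hbar\to0$, this factor divided by $\Delta(\lambda)$ is $\mathcal N^{-1}$. The integral converges because $X(\Lambda)$ is positive definite and $w_1w_2<0$.
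\end{proof}

\begin{remark}
The phase in \eqref{I1} is entire in $w_1,w_2$, and at ${\bf w}=0$ it is Kontsevich's $z\eta^2/2+\eta^3/6$. At $w_2=0$ one recovers the integral for linear Hodge integrals in \cite[Section 4.9]{A2}. At $w_2=-w_1$, the substitution $M=e^{-w_1\Phi}$ turns \eqref{Herm} into a matrix Bessel integral over positive definite $M$; compare the Hodge--BGW correspondence of Yang and Zhang \cite{YZ}.
\end{remark}

\subsection{Open questions}

For non-monomial $P$ we found $A_0=\varpi/2$, but we have no closed formula for the genus one term $A_1$. Theorem \ref{ThB} gives summability in one direction for large $\lambda_i$; it does not describe the singularities of the Borel transform or the Stokes jumps. Finally, Theorem \ref{ThH} sums $\tau_{q,p}$ at the shifted Miwa points that occur in \eqref{T3}. We have not treated summability at the unshifted points.

\end{document}
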